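\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\E{{\mathcal{E}}}
\newcommand\Q{{\mathcal{Q}}}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit formula and breaking time for Degasperis--Procesi]
{An explicit formula and the exact breaking time for the Degasperis--Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy problem for the Degasperis--Procesi equation explicitly, up to the breaking time, for all bounded Lipschitz data, periodic or not, with no sign or decay assumption. The solution exists on $[0,T)$ if and only if $u_0'\ge-\Lambda_T$, where $\Lambda_T$ is the infimum of a quadratic functional obtained from $u_0$ by quadratures. The minimizer gives the solution. We deduce that the breaking time is the first zero of a family of Fredholm determinants, and that the velocity of a particle is meromorphic in the whole plane of complex times.
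\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the Degasperis--Procesi equation
\[
u_t-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx},
\]
an integrable model \cite{DHH} for shallow water waves of moderate amplitude \cite{CL}. We write its Cauchy problem in the nonlocal form
\begin{equation}\label{DP}
\begin{cases}
u_t+uu_x+P_x=0,\qquad P=\frac32\,p*u^2, & t>0,\quad x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
where $p(x)=\frac12e^{-|x|}$. The initial momentum is $y_0=u_0-u_0''$.

Our only standing assumption is that $u_0$ is real and belongs to $W^{1,\infty}(\R)$. A \emph{strong solution} on $[0,T)$ is a solution that is bounded and Lipschitz on $[0,T']\times\R$ for all $T'<T$. There is a unique maximal strong solution. When its lifespan $T^*$ is finite the wave breaks: $u$ stays bounded and $u_x$ does not (Lemma~\ref{lem:basic}). We denote by $q$ the flow of $u$,
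\begin{equation}\label{flow}
q_t(t,a)=u(t,q(t,a)),\qquad q(0,a)=a.
\end{equation}
Each $q(t,\cdot)$ is a homeomorphism of $\R$, so $q$ determines $u$.

This setting includes peakons. It includes periodic and decaying $H^s$ data with $s>3/2$, and for these $T^*$ is the usual lifespan, because $H^s$ solutions persist as long as $u_x$ is bounded \cite{Yin1,Yin2}. It also includes the equation with linear dispersion, $v_t+vv_x+\partial_xp*(\frac32v^2+3\kappa v)=0$, which becomes \eqref{DP} on setting $u(t,x)=v(t,x-\kappa t)+\kappa$.

Without the term $P_x$, problem \eqref{DP} has a classical complete solution: $T^*\ge T$ if and only if $u_0'\ge-1/T$, and $q(t,a)=a+tu_0(a)$. Our goal is to find the exact counterparts of these two facts.

Define functions of $x$ by $\rho_1=u_0$, $\sigma_1=0$ and, for $n\ge2$,
\begin{equation}\label{rec}
\rho_n=-\frac32\,p'*\!\!\sum_{i+j=n}\!\rho_i\rho_j+p*\!\!\sum_{i+j+k=n}\!\!\rho_i\rho_j\rho_k,
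\qquad
\sigma_n=\sum_{i+j=n}\rho_i\rho_j-\rho_n',
\end{equation}
all indices being positive. We will see that $\rho_n$ and $\sigma_n$ are continuous and bounded by $(8\|u_0\|_\infty)^n$. Hence, for $a\in\R$,
\[
\alpha_a(\tau)=\sum_{n\ge0}\rho_{n+1}(a)\frac{\tau^n}{n!},\qquad
\beta_a(\tau)=\sum_{n\ge0}\sigma_{n+1}(a)\frac{\tau^n}{n!}
\]
are entire functions of $\tau$. Write $(\alpha\star g)(\tau)=\int_0^\tau\alpha(\tau-\tau')g(\tau')\dd\tau'$. For real $g\in L^2(0,T)$ we set
\[
\E_{T,a}(g)=\int_0^T\Bigl(g^2+(\alpha_a\star g)^2-2g\,(\beta_a\star g)\Bigr)\dd\tau,
\]
and we define the \emph{critical slope}
\begin{equation}\label{Lambda}
\Lambda_T(a)=\inf\Bigl\{\E_{T,a}(g)\;:\;\int_0^Tg=1\Bigr\}\in[-\infty,\infty).
\end{equation}
These objects involve the initial datum only.

\begin{theorem}\label{th:time}
Let $u_0\in W^{1,\infty}(\R)$ and $0<T<\infty$. Then $T^*\ge T$ if and only if
\begin{equation}\label{crit}
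u_0'(a)\ge-\Lambda_T(a)\qquad\text{for almost every }a\in\R.
\end{equation}
\end{theorem}

The same minimization problem integrates the equation.

\begin{theorem}\label{th:formula}
Let $0<t<T^*$ and $a\in\R$. The infimum $\Lambda_t(a)$ is attained by a unique function $g$. This function is continuous, $g(0)>0$, and
\begin{equation}\label{formula}
q(t,a)=a+\arsinh\frac{(\alpha_a\star g)(t)}{g(0)}.
\end{equation}
If $u_0$ is differentiable at $a$, then $q_a(t,a)=\bigl(u_0'(a)+\Lambda_t(a)\bigr)/g(0)$.
\end{theorem}

Thus the nonlocal equation \eqref{DP} splits into independent linear problems, one for each particle. To write them down, let $\Omega$ be the set of points where $u_0$ is differentiable. For $a\in\Omega$ let $K_{t,a}$ be the integral operator on $(0,t)$ with the continuous symmetric kernel
\begin{equation}\label{kernel}
K_{t,a}(\tau,\tau')=u_0'(a)-\beta_a(|\tau-\tau'|)+\int_{\max(\tau,\tau')}^t\alpha_a(r-\tau)\,\alpha_a(r-\tau')\dd r.
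\end{equation}
Let $\Delta(t,a)=\det(I+K_{t,a})$ be its Fredholm determinant. We denote by $T_a$ the first positive zero of $\Delta(\cdot,a)$, with $T_a=\infty$ if there is none.

\begin{theorem}\label{th:det}
For $a\in\Omega$ the function $\Delta(\cdot,a)$ is entire, and
\[
T^*=\inf_{a\in\Omega}T_a .
\]
For $t<T^*$ and $a\in\Omega$, the minimizer in Theorem~\ref{th:formula} is a positive multiple of the unique solution of $(I+K_{t,a})g=1$. The functions $e^{q(t,a)}$, $q_a(t,a)$ and $u(t,q(t,a))$ extend to meromorphic functions of $t\in\C$.
\end{theorem}

The critical slope is nonincreasing in $T$. Call its limit $\Lambda_\infty$.

\begin{corollary}\label{cor}
\textup{(i)} The solution of \eqref{DP} is global if and only if $u_0'\ge-\Lambda_\infty$ a.e.

\textup{(ii)} A periodic solution is global if and only if $u_0'=-\Lambda_\infty$ a.e.

\textup{(iii)} For $\lambda>0$, the solution of the weakly dissipative equation $u_t+uu_x+P_x+\lambda u=0$ with datum $u_0$ is global if and only if $u_0'\ge-\Lambda_{1/\lambda}$ a.e.
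\end{corollary}

For smooth data, a few points $a$ usually suffice to determine $T^*$.

\begin{proposition}\label{prop}
Assume also that $u_0\in C^2(\R)$. Then $a\mapsto T_a$ is nonincreasing on intervals where $y_0\ge0$, and nondecreasing on intervals where $y_0\le0$. In particular, let $u_0$ be periodic, and let $y_0$ change sign and have finitely many zeros per period. Then $T^*=\min_jT_{a_j}$, where $a_1,\dots,a_N$ are the points of one period at which $y_0$ passes from positive to negative values.
\end{proposition}

Section~\ref{sec:comparison} relates these statements to the literature. The idea of the proofs is to replace the spectral parameter of the Lax pair by the operator of integration on $(0,T)$. This operator is quasi-nilpotent, so only a germ at the origin of the spectral plane is needed, and no spectral theory enters. Along a particle path the Lax pair then becomes a linear hyperbolic system. Its energy identity expresses $\E_{T,a}(g)+u_0'(a)(\int g)^2$ as the integral of a square.

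\section{Comparison with earlier work}\label{sec:comparison}

Many sufficient conditions for breaking are known; see for instance \cite{ELY,LY,Yin2}. Brandolese \cite{Bra} proved that a $1$-periodic solution breaks if $u_0'(a)<-\sqrt{3/2}\,|u_0(a)|$ at one point. He deduced that nontrivial global solutions of period $1$ never vanish, and he pointed out the lack of a necessary and sufficient condition like McKean's \cite{McK04} for the Camassa--Holm equation. Theorem~\ref{th:time} has the shape of his criterion, but its threshold is exact, for every time horizon. Each test function in \eqref{Lambda} gives a sufficient condition for breaking before time $T$, and together these conditions are necessary.

Luo, Ye and Yin \cite{LYY1} recently proved McKean's criterion for \eqref{DP} on the line: for $u_0\in H^s(\R)$ with $s>5/2$, one has $T^*<\infty$ if and only if $y_0(a)>0>y_0(b)$ for some $a<b$. Where it applies, their test is simpler than Corollary~\ref{cor}(i), but it does not determine $T^*$. They ask for a dichotomy in terms of the data alone in the whole range $s>3/2$, and Corollary~\ref{cor}(i) gives one. In \cite[Question~1]{LYY2} they ask for the exact breaking time of the Camassa--Holm equation. Theorems~\ref{th:time} and~\ref{th:det} answer the same question for \eqref{DP}. The closest result of this kind that we know is due to Liu, Luo and Yin \cite{LLY}. For the Novikov equation with decaying data, they obtain $T^*$ as the earliest zero of real-analytic functions constructed from $y_0$.

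The known methods of exact solution for \eqref{DP} apply to special classes of data. Inverse scattering \cite{BS,CIL} treats rapidly decaying perturbations of a constant with positive momentum, and these do not break. Finite-gap solutions are constructed in \cite{HZFQ}, and multipeakons in \cite{LS}. Szmigielski and Zhou \cite{SZ} proved the Painlev\'e property for multipeakons, and the last assertion of Theorem~\ref{th:det} is a version of that property for arbitrary data. For the Camassa--Holm equation on the line, formulas with Fredholm determinants were found by McKean \cite{McK03} and Li \cite{Li}. Formula \eqref{formula} requires no spectral analysis of the datum, a feature it shares with G\'erard's formula for the Benjamin--Ono equation \cite{Ger}.

Several of our tools are borrowed. The Lax pair, and the Riccati expansion behind \eqref{rec}, are due to Degasperis, Holm and Hone \cite{DHH}, who used them to generate conservation laws. The series $\rho$ and $s$ below play the role of the two Weyl functions of \cite{LS}. Recovering coefficients from a positive integral operator on a finite interval goes back to Gelfand and Levitan \cite{GL} and Krein \cite{Kre}, and the link with hyperbolic energy identities is classical; see \cite{Sym}. Here that scheme is applied in the time variable, along a single particle path.

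\section{Proofs}

We write $D=\partial_t+u\partial_x$ and $V=-P_{xx}=\frac32u^2-P$. We use repeatedly that $\|p\|_1=\|p'\|_1=1$ and $p''=p-\delta$.

Let $u$ be a strong solution, with Lipschitz constant $L$ on $[0,T]\times\R$. The difference quotients of $q(t,\cdot)$ lie between $e^{-LT}$ and $e^{LT}$, and $(t,a)\mapsto(t,q(t,a))$ is bi-Lipschitz. So, if $\phi$ is Lipschitz and $D\phi$ agrees a.e.\ with a continuous function, the chain rule along the flow holds for almost every $a$, and by continuity for every $a$. In particular $q_{tt}=-P_x(t,q)$. Since $P_{xx}$ is continuous, we may differentiate this ordinary differential equation with respect to its initial data. For $a\in\Omega$ we find that $J=q_a(\cdot,a)$ exists and satisfies
\begin{equation}\label{Hill}
J''=V(t,q(t,a))\,J,\qquad J(0)=1,\qquad J>0\ \text{ on }[0,T].
\end{equation}
Moreover $J'(0)=u_0'(a)$ and $u_x(t,q)=J'/J$. Problem \eqref{Hill} also has a solution when $a\notin\Omega$: take $a_n\in\Omega$ with $a_n\to a$ and $u_0'(a_n)$ convergent, and use $q_a\ge e^{-LT}$.

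\begin{lemma}\label{lem:basic}
Problem \eqref{DP} has a unique maximal strong solution. If $T^*<\infty$, then $u$ is bounded on $[0,T^*)\times\R$ and, for every set $\Omega'\subset\Omega$ of full measure,
\begin{equation}\label{blow}
\sup_{t<T^*,\;a\in\Omega'}\ \int_0^t q_a(t',a)^{-2}\dd t'=\infty.
\end{equation}
\end{lemma}

\begin{proof}
Convolution with $p'$ maps $L^\infty$ into $W^{1,\infty}$. Consider the iterates
\[
u^{n+1}_t+u^nu^{n+1}_x=-\tfrac32\,p'*(u^n)^2,\qquad u^{n+1}(0)=u_0,\qquad u^0=u_0.
\]
By the method of characteristics they are bounded in $W^{1,\infty}$ and Cauchy in $L^\infty$ on a time interval of length $c/\|u_0\|_{W^{1,\infty}}$. The same $L^\infty$ estimate for differences gives uniqueness. Hence the solution continues as long as its $W^{1,\infty}$ norm is bounded.

To bound $u$ we localize the quadratic conservation law used in \cite{LY}. Let $T<T^*$, $M=\sup_{[0,T]\times\R}|u|$ and $M_0=2+\|u_0\|_{W^{1,\infty}}$, and suppose $M\ge M_0$. The function $W=J'/J$ satisfies $W'=V-W^2\le\frac32M^2-W^2$, so $u_x\le2M$. Choose $(t_0,x_0)$ with $t_0\le T$ and $|u(t_0,x_0)|\ge M/2$. Then $|u(t_0,\cdot)|\ge M/4$ on an interval of length $1/8$ having $x_0$ as an endpoint.

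Let $v=(4-\partial_x^2)^{-1}u$. Then $|v|,|v_x|\le M$ and $v_t=-P_x/3$. The density $e=4v^2+5v_x^2+(u-4v)^2$ satisfies $e\ge u^2/5$, and direct differentiation gives
\[
e_t+\bigl(\tfrac23u^3-4vu^2+\tfrac83vP+\tfrac23v_xP_x\bigr)_x=0 .
\]
As $|P_x|\le P$, the flux is bounded by $CM(u^2+P)$. The weight $\chi=e^{-|x-x_0|/M}$ satisfies $|\chi'|\le\chi/M$ and $p*\chi\le2\chi$. Therefore $\frac{\rm d}{{\rm d}t}\int\chi e\le C\int\chi e$ with an absolute constant $C$, and
\[
cM^2\le\int\chi\, e(t_0)\le Ce^{CT}M_0^2M .
\]
This bounds $M$ uniformly for $T<T^*$ when $T^*<\infty$.

In that case $V$ is bounded as well. By \eqref{Hill}, $|J'|\le C_1$ on $[0,T^*)$, uniformly in $a\in\Omega$. Hence $1/J(t)\le1+C_1\int_0^tJ^{-2}$. If \eqref{blow} failed, $u_x(t,q)=J'/J$ would be bounded and the solution would extend beyond $T^*$.
\end{proof}

We now apply the recursion \eqref{rec} to $u(t,\cdot)$ at each time, and form the series
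\[
\rho=\sum_{n\ge1}\rho_n\zeta^n,\qquad \sigma=\sum_{n\ge2}\sigma_n\zeta^n,\qquad
\eta=\rho-\zeta u,\qquad\theta=\sigma+\tfrac12\rho^2 .
\]
Then \eqref{rec} reads
\begin{equation}\label{conv}
\eta=-\tfrac32\,p'*\rho^2+p*\rho^3,\qquad\theta=\tfrac32\,p*\rho^2-p'*\rho^3,
\end{equation}
which implies
\begin{equation}\label{xsys}
\eta_x+\theta=\tfrac32\rho^2,\qquad\theta_x+\eta=\rho^3 .
\end{equation}
Let $|u|\le M$ with $M>0$. Since $\frac18+\frac32(\frac14)^2+(\frac14)^3<\frac14$, induction shows that all partial sums of $\sum\|\rho_n\|_\infty(8M)^{-n}$ are at most $\frac14$. Together with \eqref{conv}, this gives the announced bounds $|\rho_n|,|\sigma_n|\le(8M)^n$. In particular, with $M=\|u_0\|_\infty$,
\begin{equation}\label{bound}
|\alpha_a(\tau)|,\ |\beta_a(\tau)|\le8Me^{8M|\tau|},\qquad a\in\R,\ \tau\in\C .
\end{equation}
By \eqref{conv}, every coefficient of the four series is Lipschitz on $[0,T]\times\R$ for $T<T^*$.

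The next lemma is the time part of the Lax pair, in a form valid at this regularity.

\begin{lemma}\label{lem:lax}
For a strong solution, the following identities of power series hold:
\begin{equation}\label{lax}
\zeta D\rho=\rho-\zeta u-\rho\sigma,\qquad
\zeta D\sigma=\sigma-\sigma^2-\zeta u\rho+\zeta^2V .
\end{equation}
\end{lemma}

\begin{proof}
We must show that the series
\[
e_1=\zeta D\rho-\eta+\rho\sigma,\qquad
e_2=\zeta D\sigma-\sigma+\sigma^2+\zeta u\rho-\zeta^2V+\rho e_1
\]
vanish. Their coefficients are bounded on $[0,T]\times\R$. Using $Du=-P_x$, $\zeta u=\rho-\eta$ and \eqref{xsys}, we rewrite them as
\begin{align*}
e_1&=\zeta\eta_t-\zeta^2P_x-\eta+\eta\theta+\rho^3-\tfrac32\eta\rho^2,\\
e_2&=\zeta\theta_t+\zeta^2P-\theta+\theta^2-\tfrac12\eta^2+\tfrac34\rho^4-\eta\rho^3 .
\end{align*}
We differentiate in $x$ in the sense of distributions. By \eqref{xsys}, its time derivative, and $\zeta^2(P-P_{xx})=\frac32(\rho-\eta)^2$, we get
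\begin{align*}
\partial_xe_1+e_2&=3\zeta\rho D\rho-3\rho\eta+\theta^2-\eta_x^2+\tfrac34\rho^4=3\rho\,e_1,\\
\partial_xe_2+e_1&=3\zeta\rho^2D\rho-3\rho^2\eta+3\rho^3\theta-\tfrac32\rho^5=3\rho^2e_1 .
\end{align*}
In the first line we used $\theta^2-\eta_x^2=3\rho^2\theta-\frac94\rho^4$. Suppose that $e_1$ and $e_2$ have no terms of order less than $n$. Since $\rho=O(\zeta)$, their coefficients $X_1,X_2$ of order $n$ satisfy $\partial_x(X_1\pm X_2)=\mp(X_1\pm X_2)$. Being bounded on the line, they vanish. The lemma follows by induction.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:key}
Let $0<T<T^*$ and $a\in\R$. Let $J$ satisfy \eqref{Hill}, and put $w=J'(0)$. There is a linear automorphism $g\mapsto h$ of $L^2(0,T)$, restricting to an automorphism of $C[0,T]$, such that
\begin{equation}\label{key}
\E_{T,a}(g)+w\Bigl(\int_0^Tg\Bigr)^2=\int_0^Th^2,\qquad\int_0^Tg=\int_0^T\frac hJ .
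\end{equation}
The function $g$ corresponding to $h=1/J$ satisfies
\begin{equation}\label{ends}
g(0)=\frac1{J(T)},\qquad g(T)\pm(\alpha_a\star g)(T)=e^{\pm(q(T,a)-a)}\,g(0).
\end{equation}
\end{lemma}

\begin{proof}
We evaluate $\rho$, $\sigma$ and $V$ at $(t,q(t,a))$. Set $U=u(t,q(t,a))$ and $W=J'/J$, so that $W'=V-W^2$. Define
\[
s=\sigma-\zeta W,\qquad Y=\exp\int_0^t\frac\sigma\zeta\dd t',\qquad
(f_1,f_2,f_3)=Y\cdot(1-s,\ \rho,\ s).
\]
These functions are holomorphic and bounded in a fixed disc around $\zeta=0$, uniformly for $t\in[0,T]$. Since $\sigma=O(\zeta^2)$, we have $(f_1,f_2,f_3)=(1,0,0)$ at $\zeta=0$. Lemma~\ref{lem:lax} gives
\[
\zeta\rho'+\rho\sigma=\rho-\zeta U,\qquad
\zeta s'+s\sigma=s+\zeta W(1-s)-\zeta U\rho,
\]
where primes are time derivatives. Also $Y=f_1+f_3$ and $Y'=f_3/\zeta+WY$. We obtain the linear system
\begin{equation}\label{fsys}
f_1'=Uf_2+Wf_3,\quad
f_2'=\frac{f_2}\zeta-U(f_1+f_3),\quad
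f_3'=\frac{f_3}\zeta+Wf_1-Uf_2 .
\end{equation}

Let $Zg(\tau)=\int_0^\tau g$. On $L^2(0,T)$ and on $C[0,T]$ we have $\|Z^n\|\le T^n/n!$. Hence $Z$ can be substituted for $\zeta$ in any power series with a positive radius of convergence. At $t=0$ this gives $\rho(Z)g=\alpha_a\star g$ and $s(Z)g=\beta_a\star g-wZg$.

For $g\in C[0,T]$, put $F_j(t,\tau)=(f_j(t,Z)g)(\tau)$. The $F_j$ and $\partial_tF_j$ are continuous. For $j=2,3$ we also have $F_j(t,0)=0$ and $\partial_\tau F_j=(f_j/\zeta)(t,Z)g$. Thus \eqref{fsys} becomes
\begin{equation}\label{hyp}
\begin{aligned}
\partial_tF_1&=UF_2+WF_3,\\
(\partial_t-\partial_\tau)F_2&=-U(F_1+F_3),\\
(\partial_t-\partial_\tau)F_3&=WF_1-UF_2,
\end{aligned}
\end{equation}
and at $t=0$
\begin{equation}\label{init}
F_1+F_3=g,\qquad F_2=\alpha_a\star g,\qquad F_3=\beta_a\star g-wZg .
\end{equation}

We define $h(t)=F_1(t,T-t)$. Because $f_1=1$ at $\zeta=0$,
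\[
h(T-\tau)=g(\tau)+\int_0^\tau k(\tau,\tau')g(\tau')\dd\tau'
\]
with a continuous kernel $k$. This is a Volterra operator of the second kind. So $g\mapsto h$ is an automorphism of $C[0,T]$ and extends to an automorphism of $L^2(0,T)$. It suffices to prove \eqref{key} for continuous $g$. Note that $h(T)=g(0)$.

System \eqref{hyp} has two conservation laws:
\[
\partial_t(F_1^2+F_2^2-F_3^2)=\partial_\tau(F_2^2-F_3^2),\qquad
\partial_t\frac{F_1+F_3}J=\partial_\tau\frac{F_3}J .
\]
Since $F_2$ and $F_3$ vanish at $\tau=0$, they imply
\[
\frac{\rm d}{{\rm d}t}\int_0^{T-t}(F_1^2+F_2^2-F_3^2)\dd\tau=-h^2,\qquad
\frac{\rm d}{{\rm d}t}\int_0^{T-t}\frac{F_1+F_3}J\dd\tau=-\frac hJ .
\]
We integrate over $0\le t\le T$. At $t=0$ the first integrand equals $g^2+F_2^2-2gF_3$. Using \eqref{init} and $2\int_0^Tg\,Zg=(\int_0^Tg)^2$, we obtain \eqref{key}.

Finally, let $h=1/J$, so that $h'=-Wh$. Put
\[
G_\pm(t)=h(t)+(F_3\pm F_2)(t,T-t).
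\]
The last two equations of \eqref{hyp} give $G_\pm'=\mp UG_\pm$. Therefore $G_\pm(0)=e^{\pm(q(T,a)-a)}G_\pm(T)$. But $G_\pm(0)=g(T)\pm(\alpha_a\star g)(T)$ and $G_\pm(T)=h(T)=g(0)$. This proves \eqref{ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:formula}]
Apply Lemma~\ref{lem:key} with $T=t$. By \eqref{key}, problem \eqref{Lambda} amounts to minimizing $\int h^2-w$ under the constraint $\int h/J=1$. By the Cauchy--Schwarz inequality the unique minimizer is $h=\mu/J$, where $\mu=(\int_0^tJ^{-2})^{-1}$, and the minimum is $\mu-w$. The corresponding $g$ is continuous, and $g(0)=\mu/J(t)>0$. Subtracting the two signs in \eqref{ends} gives \eqref{formula}. For $a\in\Omega$ we can take $J=q_a$ and $w=u_0'(a)$. Then
\begin{equation}\label{value}
u_0'(a)+\Lambda_t(a)=\mu=\Bigl(\int_0^tq_a(t',a)^{-2}\dd t'\Bigr)^{-1},
\end{equation}
and the formula for $q_a$ follows.
\end{proof}

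For $a\in\Omega$ we now write
\[
\Q_{T,a}(g)=\E_{T,a}(g)+u_0'(a)\Bigl(\int_0^Tg\Bigr)^2=\langle(I+K_{T,a})g,g\rangle .
\]
Functions with nonzero integral are dense in $L^2(0,T)$. Hence $u_0'(a)\ge-\Lambda_T(a)$ if and only if $\Q_{T,a}\ge0$.

Given $t<T$ and $g\in L^2(0,t)$, let $\tilde g$ be the translate of $g$ to $(T-t,T)$, extended by zero to $(0,T)$. From the definition of $\star$,
\begin{equation}\label{shift}
\E_{T,a}(\tilde g)=\E_{t,a}(g),\qquad \Q_{T,a}(\tilde g)=\Q_{t,a}(g).
\end{equation}
In particular $\Lambda_T$ is nonincreasing in $T$.

\begin{proof}[Proof of Theorem~\ref{th:time}]
Suppose $T^*\ge T$, and let $a\in\Omega$ and $g\in L^2(0,T)$. By \eqref{key}, $\Q_{t,a}(g|_{(0,t)})\ge0$ for $t<T$. Letting $t\to T$ gives \eqref{crit}.

Conversely, suppose that $\Q_{T,a}\ge0$ for all $a$ in a set $\Omega'\subset\Omega$ of full measure, and that $\delta=T-T^*>0$. By \eqref{blow}, \eqref{value} and \eqref{shift}, there are $a_n\in\Omega'$ and $g_n\in L^2(0,T)$ such that
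\[
g_n=0\ \text{ on }(0,\delta),\qquad\int_0^Tg_n=1,\qquad\Q_{T,a_n}(g_n)\to0 .
\]
Since $\|g_n\|_2\ge T^{-1/2}$, the functions $\hat g_n=g_n/\|g_n\|_2$ also satisfy $\Q_{T,a_n}(\hat g_n)\to0$.

By \eqref{bound} and Montel's theorem we may assume that $u_0'(a_n)\to w$, and that $\alpha_{a_n}\to\alpha$ and $\beta_{a_n}\to\beta$ locally uniformly in $\C$. Then $K_{T,a_n}$ converges in norm to the compact operator $K$ given by \eqref{kernel} with these limits. We have $I+K\ge0$ and $\langle(I+K)\hat g_n,\hat g_n\rangle\to0$, so $(I+K)\hat g_n\to0$. As $K$ is compact, a subsequence of $\hat g_n$ converges strongly. Its limit $g$ satisfies
\[
\|g\|_2=1,\qquad g+Kg=0,\qquad g=0\ \text{ on }(0,\delta).
\]

For $\tau\le\tau'$, the kernel $K(\tau,\tau')$ coincides with
\[
K^+(\tau,\tau')=w-\beta(\tau'-\tau)+\int_{\tau'}^T\alpha(r-\tau)\alpha(r-\tau')\dd r,
\]
which is entire in $\tau$. The entire function $\int_0^TK^+(\tau,\tau')g(\tau')\dd\tau'$ equals $Kg=-g=0$ on $(0,\delta)$. It therefore vanishes identically. Subtracting it from $g+Kg=0$, we get
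\[
g(\tau)+\int_0^\tau(K-K^+)(\tau,\tau')g(\tau')\dd\tau'=0,\qquad0<\tau<T .
\]
Gronwall's lemma forces $g=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:det}]
Rescaling $(0,t)$ to $(0,1)$ turns $K_{t,a}$ into the operator with kernel
\[
k_t(\tau,\tau')=tu_0'(a)-t\beta_a(t|\tau-\tau'|)
+t^2\int_{\max(\tau,\tau')}^1\alpha_a(t(r-\tau))\,\alpha_a(t(r-\tau'))\dd r .
\]
This is an entire function of $t$ with values in $C([0,1]^2)$, and $k_0=0$. By Fredholm's series, $\Delta(\cdot,a)$ is entire, $\Delta(0,a)=1$, and $I+k_t$ is invertible exactly when $\Delta(t,a)\ne0$. Moreover $(I+k_t)^{-1}1$ is meromorphic in $t$ with values in $C[0,1]$.

For real $t$, the bottom of the spectrum of $I+k_t$ is continuous in $t$ and equals $1$ at $t=0$. Combining this with \eqref{shift}, we see that
\begin{equation}\label{pd}
\Q_{t,a}\ \text{is positive definite}\iff t<T_a .
\end{equation}
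By Lemma~\ref{lem:key}, $T^*\le T_a$ for all $a\in\Omega$. By Theorem~\ref{th:time}, $T^*\ge t$ whenever $t<\inf T_a$. Hence $T^*=\inf T_a$.

For $t<T^*$, let $g$ correspond to $h=1/q_a$ in Lemma~\ref{lem:key} with $T=t$. Polarizing \eqref{key} gives $\langle(I+K_{t,a})g,\phi\rangle=\int_0^t\phi$ for all $\phi$. That is, $(I+K_{t,a})g=1$, and the minimizer is $\mu g$. It follows that $g(0)$, $g(t)$ and $(\alpha_a\star g)(t)$ extend meromorphically to $t\in\C$. By \eqref{ends}, so do $q_a$ and $e^q$. So does $u(t,q)$, which is the logarithmic derivative of $e^q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) is Theorem~\ref{th:time} applied to all integers $T$. For (ii), let $u$ be global with period $\ell$. By \eqref{value} and Jensen's inequality,
\[
\int_0^\ell\sqrt{u_0'+\Lambda_T}\dd a\le T^{-3/2}\int_0^T\!\!\int_0^\ell q_a\dd a\dd t=\ell\,T^{-1/2}.
\]
Letting $T\to\infty$ gives $u_0'+\Lambda_\infty=0$ a.e. The converse follows from (i). For (iii) we use an observation of Lenells and Wunsch \cite{LW}: the damped solution is $e^{-\lambda t}u\bigl((1-e^{-\lambda t})/\lambda,x\bigr)$, where $u$ solves \eqref{DP}. It is global exactly when $T^*\ge1/\lambda$.
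\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
At time zero put $s=\sigma-\zeta u_0'$. From \eqref{xsys},
\begin{equation}\label{ric}
\partial_x\rho=\rho^2-s,\qquad\partial_xs=\rho s-\rho+\zeta y_0 .
\end{equation}
Fix $t>0$, and consider the commuting operators $R=\rho(a,Z)$ and $S=s(a,Z)$ on $L^2(0,t)$. Then
\[
\Q_{t,a}(g)=\|g\|_2^2+\|Rg\|_2^2-2\langle g,Sg\rangle .
\]
Let $g=g(a)$ solve the linear equation $\partial_ag=-Rg$, whose solution operator is invertible. By \eqref{ric}, $\partial_a(Rg)=-Sg$ and $\partial_a(Sg)=-Rg+y_0Zg$. Hence
\[
\frac{\rm d}{{\rm d}a}\Q_{t,a}(g(a))=-2y_0(a)\langle g,Zg\rangle=-y_0(a)\Bigl(\int_0^tg\Bigr)^2 .
\]
If $y_0\ge0$ on $[a,b]$ and $\Q_{t,b}$ is positive definite, then so is $\Q_{t,a}$. By \eqref{pd}, $T_a\ge T_b$. The case $y_0\le0$ is symmetric, and the last assertion follows from Theorem~\ref{th:det}.
\end{proof}

As an illustration, take the peakon--antipeakon pair $u_0=c(e^{-|x+d|}-e^{-|x-d|})$ with $c,d>0$. System \eqref{ric} says that $\rho=-\psi'/\psi$ and $s=\psi''/\psi$, where $\psi'''-\psi'=\zeta y_0\psi$. Here $\psi$ is bounded and even, and is piecewise a combination of $1$ and $e^{\pm x}$. At $a=0$ one finds $\alpha_0=0$ and
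\[
K_{t,0}(\tau,\tau')=-2ce^{-d}e^{\nu|\tau-\tau'|},\qquad\nu=c(1-e^{-d})^2 .
\]
With $\omega=c(1-e^{-2d})$, the equation $g+K_{t,0}g=0$ becomes
\[
g''=\omega^2g,\qquad g'(0)=-\nu g(0),\qquad g'(t)=\nu g(t).
\]
It has a nonzero solution exactly when $\tanh(\omega t/2)=\nu/\omega=\tanh(d/2)$. Thus $T_0=d/\omega$, in agreement with the collision time found by Lundmark \cite{Lun}.

We end with a limitation. Theorem~\ref{th:det} continues the particle velocities beyond $T^*$, but we do not claim that this continuation describes the entropy solution, in which particles are absorbed by shocks.

\end{document}
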